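\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\sssec}{\subsubsection}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\He}{\mathscr H}
\newcommand{\Ze}{\mathfrak Z}
\newcommand{\sm}{\smallsetminus}
\newcommand{\s}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cht}{Cht}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
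\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Cuspidal cohomology of stacks of shtukas for all reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any connected reductive group over a global function field. We prove that the compactly supported cohomology of the stacks of $G$-shtukas is a module of finite type over the Bernstein center at every place which does not lie under a paw. The level, the position of the paws and the Hecke-equivariant coefficient complex are arbitrary, and integral or torsion coefficients are allowed. We also construct constant term morphisms for every $G$, and show that the cuspidal cohomology is finite dimensional and coincides with the Hecke-finite cohomology. For split groups, these last statements were conjectured by V.~Lafforgue and proved by C.~Xue.
\end{abstract}

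\maketitle

\section*{Introduction}

Fix a smooth projective geometrically connected curve $X$ over a finite field $\Fq$ of characteristic $p$, with function field $F$ and ad\`ele ring $\A$. Fix a connected reductive group $G$ over $F$, which need not be split. Let $E$ be a finite extension of $\Q_\ell$ containing $\sqrt q$, where $\ell\neq p$.

By a theorem of Harder \cite{Har}, the cusp forms of a given level which are invariant under a lattice $\Xi$ in the center form a finite dimensional space. V.~Lafforgue characterized them, among the automorphic forms with compact support, as those which generate a finite module under the Hecke algebra (\cite{Laf} Proposition 8.23).

Automorphic forms with compact support are the case $I=\emptyset$ of the groups $H^j_{G,N,I,W}$ of \cite{Var} and \cite{Laf} Sections 4 and 12. These are the compactly supported cohomology groups of the geometric generic fiber of the stack of $G$-shtukas, with level $N$ and paws indexed by $I$. The coefficients are the Satake sheaf of a representation $W$ of $({}^LG)^I$. A class lies in $H^{j,\,\text{Hf-rat}}_{G,N,I,W}$ if it generates a finite dimensional space under the Hecke algebra. It lies in $H^{j,\,\mr{Hf}}_{G,N,I,W}$ if it generates an $\mc O_E$-module of finite type under the Hecke algebra with $\mc O_E$-coefficients.

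For split $G$, Xue defined a cuspidal subspace of $H^j_{G,N,I,W}$ and proved that it is finite dimensional and equal to $H^{j,\,\text{Hf-rat}}_{G,N,I,W}$ \cite{X1}. She then showed that $H^j_{G,N,I,W}$ is of finite type over the spherical Hecke algebra at any place outside $N$ \cite{X2}. In \cite{X3} she extended these results to $\mc O_E$-coefficients and obtained the equality with $H^{j,\,\mr{Hf}}_{G,N,I,W}$, which completed the proof of V.~Lafforgue's conjectures for split groups. Her smoothness theorem \cite{X4} compares the generic fiber with the other fibers of good reduction. It holds for all $G$, but its proof avoids the finiteness theorem, whose non-split case is described there as not yet written. We know of no later proof of that case.

We define constant term morphisms and cuspidal cohomology for every $G$, and prove:

\begin{thm}[Theorem \ref{thm-cusp} and Proposition \ref{prop-integral}]\label{thm-A}
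For every connected reductive group $G$ over $F$, the space $H^{j,\,\mr{cusp}}_{G,N,I,W}$ is finite dimensional, and
$$H^{j,\,\mr{cusp}}_{G,N,I,W}=H^{j,\,\textup{Hf-rat}}_{G,N,I,W}=H^{j,\,\mr{Hf}}_{G,N,I,W}.$$
\end{thm}

Our second result removes the other hypotheses of the known finiteness theorems as well. Take any smooth affine model of $G$ over $X$ with connected fibers, and any geometric fiber of its stack of shtukas. The paws may lie at places of bad reduction, where the model can be arbitrarily deep. Let $\Lambda$ be $E$, $\mc O_E$ or a quotient of $\mc O_E$. Let $H^j_K$ be the compactly supported cohomology, in level $K$, of any Hecke-equivariant constructible complex of $\Lambda$-modules with bounded modifications at the paws (Section \ref{sec-coho}).

\begin{thm}[Theorem \ref{thm-every-place} and Corollary \ref{cor-one-place}]\label{thm-B}
Let $v$ be any place which does not lie under a paw. Then $H^j_K$ is of finite type over the Bernstein center of $G(F_v)$, hence over the Hecke algebra at $v$. The classes which are Hecke-finite at $v$ form a $\Lambda$-module of finite type, which is independent of $v$.
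\end{thm}

There is no condition on $p$, on $\ell\ne p$, on the ramification of $G$, or on the level at $v$. Already for split $G$, Theorem \ref{thm-B} goes beyond \cite{X2,X3}. It allows $v\in N$, and it applies to special fibers of bad reduction and to their Newton strata.

The proofs in \cite{X1,X2,X3} use the compatibility of the geometric Satake equivalence with constant terms, the contractibility of deep horospheres, and an induction on Levi subgroups. We use none of these. From \cite{X2} we keep the idea that a Hecke operator acts on deep Harder--Narasimhan strata through its leading term. We show that this leading term is a finite \'etale covering of one stratum by another, of degree a power of $p$. It follows that the direct sum of the cohomology groups of all truncations is a noetherian module. The Artin--Rees lemma then replaces the induction, and a stabilization argument in the style of Jacquet's lemma (\cite{Cas} Section 4) replaces the contractibility. Theorems \ref{thm-A} and \ref{thm-B} also use the finiteness theorem for $p$-adic groups of Bernstein and of Dat, Helm, Kurinczuk and Moss \cite{DHKM}.

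Two things are not proved here. Our constant term morphisms take values in coinvariants of the cohomology of $P$-shtukas, and we do not identify these with the cohomology of shtukas for the Levi quotient. Also, our bounds depend on $(I,W)$, and we obtain no finiteness statement which is uniform in $(I,W)$.

\subsection*{Structure of the paper}
Section \ref{sec-coho} introduces the cohomology groups, and Section \ref{sec-HN} a Harder--Narasimhan stratification for arbitrary $G$. Section \ref{sec-split} proves finiteness at an auxiliary split place. Section \ref{sec-horo} studies deep horospheres. We prove Theorem \ref{thm-A} in Section \ref{sec-cusp} and Theorem \ref{thm-B} in Section \ref{sec-every}.

\subsection*{Notations and conventions}

\sssec{}
For a place $w$ we write $F_w$, $\mc O_w$ and $\varpi_w$ for the local field, its ring of integers and a uniformizer. Stacks carry their reduced structure, and points are geometric points. Sheaves on stacks are as in \cite{LO}. A $\Lambda$-module is called \emph{finite} if it is of finite type.

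\sssec{}
Let $G_0$ be the split form of $G$ over $\Fq$. We write $\Delta$ for its set of simple roots, $\check\alpha$ and $\omega_\alpha$ for the simple coroots and the fundamental weights, and $2\check\rho$ for the sum of the positive coroots. On $\bigoplus\Q\check\alpha$, the relation $\mu'\le\mu$ means that $\s{\mu-\mu',\omega_\alpha}\ge0$ for all $\alpha$. We put $h(\mu)=\sum_\alpha\s{\mu,\omega_\alpha}$.

\sssec{}
The \emph{type} of a parabolic subgroup is the set of simple roots which are not roots of its Levi quotient. The Galois group of $F$ acts on $\Delta$, and the letter $J$ always denotes an orbit. We fix a positive multiple $\lambda_J$ of the sum of the fundamental coweights indexed by $J$, lying in the coroot lattice.

\section{Cohomology of stacks of shtukas}\label{sec-coho}

This section fixes the stacks, the coefficients and the Hecke operators. Its content is standard.

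\subsection{Stacks of shtukas}

\sssec{}\label{def-V}
Let $\mc G$ be a smooth affine group scheme over $X$ with connected fibers and generic fiber $G$. By \cite{AH} Section 2, there are a vector bundle $\mc V$ and a closed embedding $\mc G\subset SL(\mc V)$ such that $\mc E\mapsto\mc E(\mc V)$ is a morphism of finite type from $\Bun_{\mc G}$ to the stack of vector bundles.

\sssec{}
Let $k\supset\Fq$ be an algebraically closed field, and let $(x_i)_{i\in I}\in X(k)^I$ be the paws. Let $S$ be the set of closed points of $X$ which lie under a paw. It is empty for the generic fiber.

Fix $d_0\geq 0$. Let $\Cht$ be the stack over $k$ of pairs $(\mc E,\phi)$, where $\mc E$ is a $\mc G$-bundle and $\phi$ is an isomorphism outside the paws from $\mc E$ to its Frobenius pullback ${}^\tau\mc E$. We require the poles of $\phi$ and $\phi^{-1}$ on $\mc E(\mc V)$ to be bounded by $d_0\sum x_i$. This is a Deligne--Mumford stack, of finite type over $\Bun_{\mc G}$ (\cite{AH} Section 3).

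\sssec{}
A level structure at $w\notin S$ is a trivialization $\psi$ of $(\mc E,\phi)$ on the formal neighborhood of $w$. The group $G(F_w)$ acts on the left on shtukas with such a structure: $gy$ is obtained from $y$ by regluing $\mc E$ at $w$ so that $g\circ\psi$ is a trivialization. We obtain a tower of finite \'etale coverings $\Cht_K$ of $\Cht$, indexed by the open subgroups $K$ of $K_0=\prod_{w\notin S}\mc G(\mc O_w)$, with an action of $G(\A^S)$.

\sssec{}\label{def-Xi}
Let $X^*(G)_F$ be the group of characters of $G$ defined over $F$. Fix a subgroup $\Xi\subset Z_G(\A^S)$ such that the degree map $\Xi\to\mr{Hom}(X^*(G)_F,\Z)$ is injective with finite cokernel. Put $Y_K=\Cht_K/\Xi$. This stack is isomorphic to an open and closed substack of $\Cht_K$ on which the degree of $\mc E$ takes finitely many values.

\subsection{Coefficients and Hecke operators}

\begin{defi}
An \emph{equivariant complex} is an object $\mc F\in D^b_c(Y_{K_0},\Lambda)$, with pullbacks $\mc F_K$ to $Y_K$, together with isomorphisms $g^*\mc F_{gKg^{-1}}\simeq\mc F_K$ for $g\in G(\A^S)$ and $K\subset K_0\cap g^{-1}K_0g$. They must be compatible with pullback and composition, and tautological for $g\in K_0$.
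\end{defi}

\begin{example}
The action of $G(\A^S)$ does not change a shtuka near its paws. So for $d_0$ large, the Satake sheaves are equivariant, with coefficients in $E$ or in $\mc O_E$. So is the constant sheaf on a Newton stratum, extended by zero.
\end{example}

\sssec{}
We fix an equivariant complex $\mc F$ and a level $K=\prod_{w\notin S}K_w$, and write $Y=Y_K$. For $D\subset Y$ locally closed, $H^j_c(D)$ denotes the inductive limit of the groups $H^j_c(D',\mc F)$ over the quasi-compact open substacks $D'\subset D$. It is finite if $D$ is quasi-compact. We put $H^j_K=H^j_c(Y)$. For generic paws, $K=K_N$ and the Satake sheaf of $W$, this is $H^j_{G,N,I,W}$.

\sssec{}\label{def-Hecke}
Let $\He_w=C_c(K_w\backslash G(F_w)/K_w,\Lambda)$ and $\He=\bigotimes'_{w\notin S}\He_w$. The double coset of $g$ acts on $H^j_K$ by $p_{2!}p_1^*$. Here $p_1,p_2:Y_{K\cap g^{-1}Kg}\to Y$ are the finite \'etale maps $y\mapsto y$ and $y\mapsto gy$.

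More generally, let $O_2\subset O_1$ and $O'_2\subset O'_1$ be open in $Y$. Suppose that the support of $\zeta\in\He_w$ carries $O_1$ into $O_1'$ and $O_2$ into $O_2'$. Then $\zeta$ defines a map $H^j_c(O_1\sm O_2)\to H^j_c(O'_1\sm O'_2)$. These maps are compatible with convolution and with the long exact sequences of pairs.

\begin{defi}
We denote by $H^{j,\,\mr{Hf}}_K$ the set of $c\in H^j_K$ such that the $\Lambda$-module $\He c$ is finite. For $\Lambda=E$, this is the space denoted by Hf-rat in the introduction.
\end{defi}

\section{Harder--Narasimhan stratification}\label{sec-HN}

We stratify $Y$ by passing to a covering of $X$ which splits $G$.

\subsection{Bundles under a split group}

\sssec{}
Let $\mc E$ be a $G_0$-bundle on a smooth projective connected curve over an algebraically closed field. A \emph{parabolic of $\mc E$} is a parabolic subgroup $Q$ of the generic fiber of $\Aut(\mc E)$. Equivalently, it is a reduction of $\mc E$ to a standard parabolic subgroup.

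If $\alpha$ belongs to the type of $Q$, let $Q^\alpha\supset Q$ be the parabolic of type $\{\alpha\}$. We put
$$d_\alpha(Q)=\deg(\Lie Q^\alpha)/m_\alpha .$$
Here $\Lie Q^\alpha$ is extended to a subbundle of $\ad\mc E$, and $m_\alpha\omega_\alpha$ is the sum of the roots of the standard parabolic of type $\{\alpha\}$. For a Borel subgroup $B$ we put $\deg B=\sum d_\alpha(B)\check\alpha$.

Choose a highest weight representation $V_\alpha$ of $G_0^{\mr{ad}}$ which embeds the variety of parabolics of type $\{\alpha\}$ in the space of lines of $V_\alpha$. Then $Q^\alpha$ is determined by a line subbundle of $\mc E(V_\alpha)$, whose degree is a fixed positive multiple of $d_\alpha(Q)$.

\sssec{}\label{HN-theorem}
We use the Harder--Narasimhan theorem in the following form (\cite{Beh}, \cite{Sch}; see also \cite{X1} Section 1.4). There is a unique pair $(\mu,P_{\mc E})$ such that $\mu$ is dominant, $P_{\mc E}$ is a parabolic of type $\{\alpha:\s{\mu,\alpha}>0\}$, and
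$$\mu-\deg B\in\sum_{\s{\mu,\alpha}=0}\Q_{\ge0}\,\check\alpha\qquad\text{for every Borel subgroup }B\subset P_{\mc E}.$$
The coweight $\mu$ lies in a lattice $L=\frac1e\bigoplus\Z\check\alpha$ which depends only on $G_0$. In a family, the condition $\mu\le\lambda$ is open. It defines a bounded family once the degrees of the line bundles $\mc E(\chi)$ are bounded, for $\chi$ in a basis of the characters of $G_0$.

The next lemma is a quantitative form of the comparison theorem of \cite{Sch}.

\begin{lem}\label{lem-gap}
(a) Let $Q$ be of type $\{\alpha\}$. Either $\s{\mu,\alpha}>0$, $Q=P_{\mc E}^\alpha$ and $d_\alpha(Q)=\s{\mu,\omega_\alpha}$, or else
$$d_\alpha(Q)\le\s{\mu,\omega_\alpha}-\s{\mu,\alpha}.$$

(b) If $\lambda$ is dominant and $d_\alpha(Q)\le\s{\lambda,\omega_\alpha}$ for all $\alpha$ and $Q$, then $\mu\le\lambda$.
\end{lem}

\begin{proof}
Let $M$ be the Levi quotient of $P_{\mc E}$.

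(a) By the Bruhat decomposition, we can trivialize $\mc E$ generically so that $P_{\mc E}$ is standard and $Q$ is the conjugate of a standard parabolic by an element $\mathsf w$ of the Weyl group. We may suppose that $\mathsf w\omega_\alpha$ is $M$-dominant. Let $B\subset P_{\mc E}$ be the standard Borel subgroup. It filters $\mc E(V_\alpha)$ by weights. The line of $Q$ maps nontrivially to the graded piece of extremal weight proportional to $\mathsf w\omega_\alpha$, and this piece is a line bundle. Hence
$$d_\alpha(Q)\le\s{\deg B,\mathsf w\omega_\alpha}\le\s{\mu,\mathsf w\omega_\alpha}.$$
If $\mathsf w\omega_\alpha\ne\omega_\alpha$, then $\omega_\alpha-\alpha-\mathsf w\omega_\alpha$ is a sum of positive roots, and the inequality follows. If $\mathsf w\omega_\alpha=\omega_\alpha$, then $Q\supset B$. This gives the first alternative when $\s{\mu,\alpha}>0$, and the second when $\s{\mu,\alpha}=0$.

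(b) Write $\lambda-\mu=\lambda_1+\lambda_2$, where $\lambda_1$ is a combination of the simple coroots of $M$ and $\lambda_2$ of the others. Taking $Q=P_{\mc E}$ gives $\lambda_2\ge0$. For a simple root $\beta$ of $M$, we then have $\s{\lambda_1,\beta}=\s{\lambda,\beta}-\s{\lambda_2,\beta}\ge0$. So $\lambda_1$ is $M$-dominant, which implies $\lambda_1\ge0$.
\end{proof}

\subsection{Stratification of the stack of shtukas}

\begin{lem}\label{lem-cover}
There are a finite Galois extension $F'/F$ with curve $X'$, a generically trivial $G_0$-bundle $\mc T$ on $X'$, and a homomorphism $\mc G_{X'}\to\Aut(\mc T)$ which is an isomorphism at the generic point.
\end{lem}

\begin{proof}
The local argument is well known; compare \cite{Lar} Lemma 2.4. Choose an isomorphism $G\simeq G_0$ over a finite separable extension $F_1$. It extends to the models outside finitely many places $w$ of $F_1$. For such a place, let $\breve{\mc O}_w$ be the completed strict henselization.

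The group $\mc G(\breve{\mc O}_w)$ is bounded and Galois stable. So it fixes a point in the building of $G_0$ over $F_{1,w}$, and therefore the barycenter of a facet. This is a rational point of an apartment. Choose $F'\supset F_1$, Galois over $F$, with sufficiently divisible ramification indices above these places. At each $w'\mid w$, the barycenter becomes the translate of the origin by some $g_{w'}\in G_0(F'_{w'})$. Thus
$$\mc G(\breve{\mc O}_w)\subset g_{w'}G_0(\breve{\mc O}_{w'})g_{w'}^{-1}.$$
Let $\mc T$ be the bundle glued by the $g_{w'}$. Since $\mc G$ is smooth, the inclusion extends to a homomorphism from $\mc G_{\mc O_w}$ to the Weil restriction of $\Aut(\mc T)_{\mc O_{w'}}$ (\cite{BT2} 1.7). We conclude by adjunction.
\end{proof}

\sssec{}
Let $\mathbb F_{q^f}$ be the field of constants of $F'$, and embed it in $k$. Let $y=(\mc E,\phi)$ be a point with values in $k'$. Put $\bar X=X'\otimes_{\mathbb F_{q^f}}k'$, with function field $\Omega$. By Lemma \ref{lem-cover}, $\mc E$ induces a $G_0$-bundle $\mc E^\sharp$ on $\bar X$. We speak of the parabolics of $y$, and write $\mu(y)$, $P_y$ and $d^y_\alpha$ for the objects attached to $\mc E^\sharp$.

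For any $\mu\in L$, dominant or not, the conditions $\mu(y)\le\mu$ and $\mu(y)=\mu$ define an open substack $Y^{\le\mu}$ of $Y$ and a closed substack $Y^{=\mu}$ of $Y^{\le\mu}$.

\sssec{}
Let $\mc W$ be the group of automorphisms $\sigma=\gamma\otimes\Frob^n$ of $\Omega$, where $\gamma\in\Gal(F'/F)$ agrees with $\Frob^n$ on $\mathbb F_{q^f}$. Through $\phi$, it acts semilinearly on $\Aut(\mc E)_\Omega$. So it acts on the parabolics of $y$, and it acts on their types through $\gamma$. A parabolic fixed by $\mc W$ is called \emph{rational}. This is the same as a $\phi$-stable parabolic subgroup of the generic fiber of $\Aut(\mc E)$ on $X_{k'}$.

For split groups, part (b) below goes back to \cite{Var} Theorem 2.25.

\begin{lem}\label{lem-deep}
There is a constant $C_0>0$ with the following properties.

(a) For $\alpha,\beta\in J$ we have $|\s{\mu(y),\alpha-\beta}|\le C_0$. If $Q$ is rational of type $J$, then $|d^y_\alpha(Q)-d^y_\beta(Q)|\le C_0$.

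(b) Call $y$ \emph{$J$-deep} if $\s{\mu(y),\beta}>C_0$ for all $\beta\in J$. In this case the parabolic $P^J_y\supset P_y$ of type $J$ is rational.

Moreover, each $Y^{\le\mu}$ is of finite type.
\end{lem}

\begin{proof}
Every representation of $G_{F'}$ is a subquotient of a sum of tensor powers of $\mc V_{F'}$, and any two lattices in it are commensurable. So $\phi^{\pm1}$ has poles bounded independently of $y$ on every associated vector bundle.

The finitely many $\sigma$ with $0\le n\le f$ generate $\mc W$, and they map onto $\Gal(F'/F)$. For such $\sigma$, each of the lattices $\ad\mc E^\sharp$ and $\sigma(\ad\mc E^\sharp)$ is contained in the twist of the other by a divisor of bounded degree. Hence there is a constant $C_1$, independent of $y$ and $Q$, with
$$|d^y_{\gamma\alpha}(\sigma Q)-d^y_\alpha(Q)|\le C_1 .$$
Lemma \ref{lem-gap} gives $\mu(y)\le\gamma\mu(y)+2C_1\check\rho$ for all $\gamma$. So $\mu(y)-\gamma\mu(y)$ is bounded, and (a) follows.

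Take also $C_0\ge2C_1$. Let $y$ be $J$-deep and $\beta\in J$. By Lemma \ref{lem-gap} (a), the degree of $P^\beta_y$ exceeds that of every other parabolic of its type by more than $2C_1$. So $\sigma P^\beta_y$ is the unique parabolic of maximal degree of type $\{\gamma\beta\}$, which is $P_y^{\gamma\beta}$. This proves (b).

In the same way, $\deg\mc E^\sharp(\chi)-\deg\mc E^\sharp(\gamma\chi)$ is bounded for each character $\chi$ of $G_0$. Since $\sum_\gamma\gamma\chi$ is defined over $F$, \ref{def-Xi} shows that $\deg\mc E^\sharp(\chi)$ is bounded on $Y$. Thus the $\mc E^\sharp$ form a bounded family on $Y^{\le\mu}$. Compare $\mc V_{X'}$ with an $\Aut(\mc T)$-stable lattice in $\mc V_{F'}$. We see that the slopes of the subbundles of $\mc E(\mc V)$ are bounded above, and we conclude by \ref{def-V}.
\end{proof}

\subsection{Modifications at a place}

\sssec{}\label{localization}
Let $y$ have a level structure at $w\notin S$. A parabolic $Q$ of $y$ gives a parabolic subgroup $Q_{w'}$ of $G\otimes_F\Omega_{w'}$ for each point $w'$ of $\bar X$ above $w$. The level structure identifies the action of $\mc W$ with its action on the second factor of $G\otimes_F\prod_{w'}\Omega_{w'}$. The group $\mc W$ permutes the points $w'$ transitively, and the fixed ring is $F_w$. So $Q$ is rational if and only if all the $Q_{w'}$ come from one parabolic subgroup $Q_w\subset G_{F_w}$.

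For $g\in G(F_w)$, the points $y$ and $gy$ have the same parabolics, and the localizations are conjugated by $g$.

\sssec{}
Let $P=MU$ be a parabolic subgroup of $G_{F_w}$ of type $J$. The Galois invariant coweight $\lambda_J$ defines a central cocharacter of $M$. We put
$$z_P=\lambda_J(\varpi_w),\qquad\nu_{J,w}=\deg(w)\,[F':F\mathbb F_{q^f}]\,\lambda_J .$$
The coset $z_PU(F_w)$ does not depend on $M$.

\begin{lem}\label{lem-translation}
(a) For each compact subset of $G(F_w)$ there is a dominant $\kappa\in L$ such that, for $g$ in this subset and all $y,\alpha,Q$,
$$d^{gy}_\alpha(Q)\le d^y_\alpha(Q)+\s{\kappa,\omega_\alpha},\qquad\mu(gy)\le\mu(y)+\kappa .$$

(b) Let $Q$ be rational with $Q_w=P$, and let $g\in z_P^aU(F_w)$ with $a\in\Z$. In passing from $y$ to $gy$, the degree of every Borel subgroup of $Q$ increases by $a\nu_{J,w}$. If moreover $Q\supset P_y$ and $\s{\mu(y)+a\nu_{J,w},\beta}>0$ for all $\beta\in J$, then
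$$P_{gy}=P_y,\qquad\mu(gy)=\mu(y)+a\nu_{J,w}.$$
\end{lem}

\begin{proof}
At each $w'$, the lattice $\ad\mc E^\sharp$ is replaced by its image under $\mr{Ad}(g)^{-1}$. This gives the first inequality in (a). The second follows from Lemma \ref{lem-gap}.

In (b), $g$ lies in $B_{w'}$ for every Borel subgroup $B\subset Q$. So the degree of $\Lie B^\alpha$ increases by
$$\sum_{w'}\mr{val}_{w'}\det\big(\mr{Ad}(g)\mid\Lie B^\alpha_{w'}\big)=a\,m_\alpha\s{\nu_{J,w},\omega_\alpha}.$$
The last assertion follows from the uniqueness in \ref{HN-theorem}.
\end{proof}

\section{Finiteness at a split place}\label{sec-split}

Choose a place $u\notin S$ which splits completely in $F'$, such that $K_u=\mc G(\mc O_u)$ and the homomorphism of Lemma \ref{lem-cover} is an isomorphism above $u$. There are infinitely many such places. The group $\mc G_{\mc O_u}$ is split reductive. In this section we prove that the cohomology groups of all truncations, taken together, form a noetherian module.

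\subsection{Leading terms of Hecke operators}

\sssec{}\label{Cartan-Iwasawa}
Fix a split maximal torus and a Borel subgroup $\mathbf B$ of $\mc G_{\mc O_u}$ containing it, with unipotent radical $\mathbf N$. Put $z_J=\lambda_J(\varpi_u)$ and $\nu_J=\nu_{J,u}$. Let $T_J\in\He_u$ be the characteristic function of $K_uz_JK_u$.

We use the following two facts, valid for split groups over any complete discrete valuation ring (\cite{BT1} 4.4.4).
\begin{enumerate}
\item[(i)] If $K_u\lambda(\varpi_u)K_u$ meets $K_u\lambda'(\varpi_u)\mathbf N(F_u)$, then $\lambda'$ lies in the convex hull of the Weyl orbit of $\lambda$.
\item[(ii)] $K_uz_JK_u\cap K_uz_J\mathbf N(F_u)=K_uz_J$.
\end{enumerate}
Taking inverses in (ii) gives $K_uz_J^{-1}K_u\cap K_uz_J^{-1}\mathbf N(F_u)=K_uz_J^{-1}\mathbf N(\mc O_u)$.

\begin{lem}\label{lem-count}
Let $y$ be a point with a level structure at $u$.

(a) Let $g\in K_uz_JK_u$. Then $\mu(gy)\le\mu(y)+\nu_J$. In case of equality, $P_{gy}^\beta=P_y^\beta$ for every $\beta$ with $\s{\mu(y),\beta}>0$.

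(b) Let $\mu\in L$ satisfy $\s{\mu,\beta}>C_0$ for all $\beta\in J$. If $\mu(y)=\mu$, exactly one coset $K_ug\subset K_uz_JK_u$ satisfies $\mu(gy)=\mu+\nu_J$. If $\mu(y)=\mu+\nu_J$, the number of cosets $K_ug\subset K_uz_J^{-1}K_u$ with $\mu(gy)=\mu$ is
$$q_J=[\mathbf N(\mc O_u):z_J\mathbf N(\mc O_u)z_J^{-1}],$$
which is a power of $p$.
\end{lem}

\begin{proof}
(a) Apply (i) at each point $u'$ above $u$, with a Borel subgroup of $Q_{u'}$. We obtain
\begin{equation}\label{eq-degree-u}
d^{gy}_\beta(Q)\le d^y_\beta(Q)+\s{\nu_J,\omega_\beta}.
\end{equation}
The inequality follows by Lemma \ref{lem-gap}. In case of equality, (\ref{eq-degree-u}) gives $d^y_\beta(P^\beta_{gy})\ge\s{\mu(y),\omega_\beta}$, and Lemma \ref{lem-gap} (a) applies.

(b) We treat the two cases together, with the sign $+$ in the first and $-$ in the second. The point $y$ is $J$-deep. After changing the level structure by $K_u$, we may suppose that $(P^J_y)_u$ contains $\mathbf B$.

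Let $K_ug$ be one of the cosets to be counted, and write $g\in K_u\lambda'(\varpi_u)\mathbf N(F_u)$. By (a), $P^J_{gy}=P^J_y$. Compute the change in $\sum_{\beta\in J}d_\beta(P_y^J)$ as in Lemma \ref{lem-translation}. We get
$$\sum_{\beta\in J}\s{\pm\lambda',\omega_\beta}=\sum_{\beta\in J}\s{\lambda_J,\omega_\beta}.$$
By (i), $\pm\lambda'\le\lambda_J$. So $\lambda_J\mp\lambda'$ is a combination of the $\check\alpha$ with $\alpha\notin J$. It is therefore orthogonal to $\lambda_J$ for a Weyl invariant scalar product. Since $\|\lambda'\|\le\|\lambda_J\|$ by (i), we have $\lambda'=\pm\lambda_J$. By (ii), $g\in K_uz_J$ in the first case and $g\in K_uz_J^{-1}\mathbf N(\mc O_u)$ in the second.

Conversely, each of these cosets has a representative in $z_J^{\pm1}U(F_u)$, where $U$ is the unipotent radical of $(P^J_y)_u$. So it has the required property by Lemma \ref{lem-translation} (b).
\end{proof}

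\sssec{}\label{leading-term}
Let $p_1,p_2$ be the correspondence of $T_J$. The locus $h(\mu(y))\le n$ is open in $Y$. The locus $h(\mu(y))=n$ is the disjoint union of the strata $Y^{=\mu}$ with $h(\mu)=n$, each of which is open in it. By Lemma \ref{lem-count} (a) and \ref{def-Hecke}, we obtain maps
$$T_J:H^j_c(Y^{\le\mu})\to H^j_c(Y^{\le\mu+\nu_J}),\qquad T_J:H^j_c(Y^{=\mu})\to H^j_c(Y^{=\mu+\nu_J}).$$
They commute for different $J$, because $\He_u$ is commutative.

The second map is computed on $D=p_1^{-1}(Y^{=\mu})\cap p_2^{-1}(Y^{=\mu+\nu_J})$. By Lemma \ref{lem-count} (a), $D$ is closed in $p_1^{-1}(Y^{=\mu})$ and open in $p_2^{-1}(Y^{=\mu+\nu_J})$. The map is the pullback to $D$, followed by extension by zero and the trace of $p_2$.

\begin{prop}\label{prop-surjective}
Suppose that $\s{\mu,\beta}>C_0$ for all $\beta\in J$. Then $D$ is the graph of a finite \'etale morphism $Y^{=\mu}\to Y^{=\mu+\nu_J}$ of degree $q_J$. The map $T_J:H^j_c(Y^{=\mu})\to H^j_c(Y^{=\mu+\nu_J})$ is surjective.
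\end{prop}

\begin{proof}
Consider a subset of a finite \'etale covering which is either open or closed, and whose fibers have constant cardinality. It is both open and closed, as one checks after trivializing the covering. By Lemma \ref{lem-count} (b), $D$ is therefore finite \'etale of degree $1$ over $Y^{=\mu}$, and of degree $q_J$ over $Y^{=\mu+\nu_J}$. The trace is surjective because $q_J$ is invertible in $\Lambda$.
\end{proof}

\subsection{The module of all truncations}

\sssec{}
Let $\Lambda[T]$ be the polynomial ring in the $T_J$, and let $R=\Lambda[T][t_\alpha:\alpha\in\Delta]$. Consider the $L$-graded modules
$$\mc N^j=\bigoplus_{\mu\in L}H^j_c(Y^{=\mu}),\qquad\mc M^j=\bigoplus_{\mu\in L}H^j_c(Y^{\le\mu}).$$
The first is a $\Lambda[T]$-module. The second is an $R$-module, where $t_\alpha$ acts by extension by zero from $Y^{\le\mu}$ to $Y^{\le\mu+\check\alpha/e}$. We have $H^j_K=\mc M^j/\sum_\alpha(t_\alpha-1)\mc M^j$.

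\begin{thm}\label{thm-Rees}
The $\Lambda[T]$-module $\mc N^j$ and the $R$-module $\mc M^j$ are of finite type.
\end{thm}

\begin{proof}
Suppose that $Y^{=\mu}\ne\emptyset$ and that $\s{\mu,\alpha}>2C_0+\s{\nu_J,\alpha}$ for some $\alpha\in J$. By Lemma \ref{lem-deep} (a), Proposition \ref{prop-surjective} applies to $\mu-\nu_J$. So $\mc N^j$ is generated by finitely many of its summands, and each of them is finite.

Filter $H^j_c(Y^{\le\mu})$ by the images of the groups $H^j_c(Y^{\le\mu}\cap\{h\le n\})$, for $n\in\frac1e\Z$. This filtration is exhaustive, and zero for $n<0$. It is preserved by $t_\alpha$, and $T_J$ shifts it by $h(\nu_J)$. By the long exact sequences of pairs, the associated graded $R$-module of $\mc M^j$ is a subquotient of
$$\bigoplus_\mu\ \bigoplus_{\mu'\le\mu}H^j_c(Y^{=\mu'})=R\otimes_{\Lambda[T]}\mc N^j .$$
Since $R$ is noetherian, it is of finite type. Hence so is $\mc M^j$.
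\end{proof}

\begin{cor}\label{cor-Hf}
The $\Lambda[T]$-module $H^j_K$ is of finite type. The $\Lambda$-module $H^{j,\,\mr{Hf}}_K$ is finite, and consists of the classes $c$ such that $\Lambda[T]c$ is finite.
\end{cor}

\begin{proof}
The first assertion follows from the theorem. The classes with $\Lambda[T]c$ finite form a $\Lambda[T]$-submodule. It is finitely generated, hence finite over $\Lambda$. It is stable under $\He$, because $\He_u$ is central in $\He$.
\end{proof}

\sssec{}\label{def-slab}
For $\alpha\in\Delta$, $\mu\in L$ and $b\in\frac1e\Z_{>0}$, we define the \emph{slab}
$$\Sigma^{\mu,b}=Y^{\le\mu}\sm Y^{\le\mu-b\check\alpha}=\{y\in Y^{\le\mu}:\s{\mu(y),\omega_\alpha}>\s{\mu,\omega_\alpha}-b\}.$$
The root $\alpha$ will be clear from the context. For split $G$ and $b=1/e$, these are the pieces $S_M(\mu)$ of \cite{X1} Section 4.1.

\begin{lem}\label{lem-AR}
(a) Let $c\in H^j_c(Y^{\le\mu})$. Suppose that for each $J$, each $\alpha\in J$ and each $b$, there is $a\ge0$ such that $T_J^ac$ restricts to zero on $\Sigma^{\mu+a\nu_J,b}$. Then the image of $c$ in $H^j_K$ is Hecke-finite.

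(b) There is an integer $b_0$, depending on $j$ but not on $\mu$ or $b$, such that every class in the image of $H^j_c(\Sigma^{\mu,b+b_0})\to H^j_c(\Sigma^{\mu,b})$ is the restriction of a class in $H^j_c(Y^{\le\mu})$.
\end{lem}

\begin{proof}
(a) Let $\mathfrak m\subset R$ be the ideal generated by the $t_\alpha$. By the Artin--Rees lemma, $\mathfrak m^{eb}\mc M^j\cap Rc\subset\mathfrak mc$ for $b$ large. The hypothesis says that $T_J^ac\in t_\alpha^{eb}\mc M^j$ for some $a$. So every $T_J$ is nilpotent on $Rc/\mathfrak mc$, which is therefore finite over $\Lambda$. By the graded Nakayama lemma, $Rc$ is of finite type over $\Lambda[t_\alpha:\alpha\in\Delta]$. Hence its image in $H^j_K$ is finite, and Corollary \ref{cor-Hf} applies.

(b) Choose $b_0$ such that, for each $\alpha$, every element of $\mc M^{j+1}$ killed by a power of $t_\alpha$ is killed by $t_\alpha^{eb_0}$. Let $s\in H^j_c(\Sigma^{\mu,b+b_0})$. Its boundary $\partial s\in H^{j+1}_c(Y^{\le\mu-(b+b_0)\check\alpha})$ is killed by a power of $t_\alpha$. The obstruction to lifting the restriction of $s$ to $\Sigma^{\mu,b}$ is $t_\alpha^{eb_0}\partial s$, which is zero.
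\end{proof}

\section{Deep horospheres}\label{sec-horo}

Let $v\notin S$ be any place, and choose the place $u$ of Section \ref{sec-split} different from $v$. Fix an orbit $J$ and $\alpha\in J$, and put $\nu=\nu_{J,v}$. Let $\mc P_J$ be the set of parabolic subgroups of $G_{F_v}$ of type $J$. It is empty or a single conjugacy class, and each open subgroup of $G(F_v)$ has finitely many orbits on it.

For $P\in\mc P_J$, we write $U_P$ for the group of $F_v$-points of its unipotent radical, and $K_P=K_v\cap P(F_v)$. We will show that $U_P$ fixes the classes of level $K$ on deep slabs.

\subsection{Shtukas with a parabolic structure}

\sssec{}
Let $Y_\infty=\varprojlim_{K'_v}Y_{K^vK'_v}$. We use the same notation for a subset of $Y$ and for its inverse image in $Y_\infty$, specifying the level when needed.

Let $D\subset Y_\infty$ be closed in a quasi-compact open subset. For $K'_v$ small, the images of $D$ at finite level are locally closed, with finite transition maps. We define $H^j_c(D)$ as the inductive limit of their cohomology groups. For a general locally closed $D$, we take the inductive limit over its quasi-compact open subsets.

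These groups are covariant for open immersions and contravariant for closed immersions. An element $g\in G(F_v)$ induces an isomorphism $H^j_c(D)\to H^j_c(gD)$, and the stabilizer of $D$ acts smoothly. The operators at $u$ are defined as in \ref{def-Hecke}, and they commute with $G(F_v)$.

\begin{defi}
Let $P\in\mc P_J$ and $n\in\Q$. We denote by $Y_P^{>n}\subset Y_\infty$ the set of points $y$ which have a rational parabolic $Q$ with $Q_v=P$ and $d^y_\alpha(Q)>n$. Such a $Q$ is unique. For $\mu\in L$, we define the open subset
$$O_P^\mu=\bigcup_{a\ge0}z_P^{-a}\,U_P\,Y^{\le\mu}\subset Y_\infty .$$
\end{defi}

\begin{lem}\label{lem-closed}
The set $Y_P^{>n}$ is closed in $Y_\infty$ and stable under $K_PU_P$. We have $z_PY_P^{>n}=Y_P^{>n+\s{\nu,\omega_\alpha}}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-translation} (b), only the closedness needs a proof. For $\beta\in J$, let $Z_{\beta,m}$ be the set of $y$ which have a parabolic $Q$ of type $\{\beta\}$ with $d^y_\beta(Q)>m$ and $Q_{v'}\supset P$ for all $v'$ above $v$. By \ref{localization} and Lemma \ref{lem-deep} (a),
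$$Y_P^{>n}=Z_{\alpha,n}\cap\bigcap_{\beta\in J}Z_{\beta,n-C_0}.$$

Consider a family of shtukas with level structure at $v$. The subgroup $P$ defines a line subbundle $\mc L_{v'}$ of $\mc E^\sharp(V_\beta)$ on the formal neighborhood of each $v'$. A point lies in $Z_{\beta,m}$ if and only if $\mc E^\sharp(V_\beta)$ has an invertible subsheaf, of a certain fixed degree, whose completion at each $v'$ is contained in $\mc L_{v'}$. Indeed, the saturation of such a subsheaf is the line of a parabolic, since this can be checked at $v'$. These subsheaves form a closed subscheme of a Quot scheme, which is proper over the base. So $Z_{\beta,m}$ is closed.
\end{proof}

\subsection{Deep slabs}

\sssec{}\label{deep-slab}
Suppose that $\s{\mu,\alpha}>3b+2C_0$. If $\mu'\le\mu$ and $\s{\mu-\mu',\omega_\alpha}<b$, then
\begin{equation}\label{eq-slab}
\s{\mu',\alpha}>\s{\mu,\alpha}-2b>b+2C_0 .
\end{equation}
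So every point of $\Sigma^{\mu,b}$ is $J$-deep. At infinite level, the slab is therefore the disjoint union of the sets
$$\Sigma_P^{\mu,b}=\{y\in\Sigma^{\mu,b}:(P^J_y)_v=P\},\qquad P\in\mc P_J .$$

\begin{lem}\label{lem-slab}
Suppose that $\s{\mu,\alpha}>3b+2C_0$.

(a) We have $\Sigma^{\mu,b}_P=Y_P^{>\s{\mu,\omega_\alpha}-b}\cap O_P^\mu$. The group $K_PU_P$ preserves this set, as well as the function $\mu(y)$ on it. The element $z_P$ maps it onto $\Sigma_P^{\mu+\nu,b}$, and adds $\nu$ to $\mu(y)$.

(b) If the pro-order of $K_v$ is invertible in $\Lambda$, then in level $K$ we have
$$H^j_c(\Sigma^{\mu,b})=\bigoplus_{P\in K_v\backslash\mc P_J}H^j_c(\Sigma_P^{\mu,b})^{K_P}.$$
The same holds after intersecting with a stratum $Y^{=\mu'}$.
\end{lem}

\begin{proof}
(a) The inclusion $\subset$ is clear. Let $y$ lie in the right hand side, with rational parabolic $Q$. Write $y=gy'$ with $g\in z_P^{-a}U_P$, $a\ge0$ and $\mu(y')\le\mu$. Then
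$$d^{y'}_\alpha(Q)=d^y_\alpha(Q)+a\s{\nu,\omega_\alpha}>\s{\mu,\omega_\alpha}-b .$$
By Lemma \ref{lem-gap} (a) and (\ref{eq-slab}), we have $y'\in\Sigma^{\mu,b}$ and $Q^\alpha=P^\alpha_{y'}$. Both $Q$ and $P^J_{y'}$ are rational, and $\mc W$ is transitive on $J$. So $Q=P^J_{y'}$.

Now (\ref{eq-slab}) applies to $\mu'=\mu(y')-a\nu$. Since $\s{\nu,\beta}$ is the same for all $\beta\in J$, Lemma \ref{lem-deep} (a) gives $\s{\mu',\beta}>0$ for these roots. By Lemma \ref{lem-translation} (b), $\mu(y)=\mu'$ and $P_y=P_{y'}$. So $y\in\Sigma_P^{\mu,b}$. The remaining assertions follow from Lemma \ref{lem-translation} (b), whose positivity condition is checked in the same way.

(b) At each finite level, the images of the $\Sigma_P^{\mu,b}$ form a finite partition of the slab. They are closed by (a) and Lemma \ref{lem-closed}, so they are also open. For $K'_v$ normal in $K_v$, the image in level $K^vK'_v$ is a torsor under $K_PK'_v/K'_v$ over the image in level $K$. It remains to take invariants and pass to the limit.
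\end{proof}

\begin{prop}\label{prop-stabilization}
Suppose that the pro-order of $K_v$ is invertible in $\Lambda$. Fix $j$ and $b$. If $\s{\mu,\alpha}$ is large enough, then $U_P$ fixes every element of $H^j_c(\Sigma_P^{\mu,b})^{K_P}$, for all $P\in\mc P_J$. In particular, this module injects into the coinvariants $H^j_c(\Sigma_P^{\mu,b})_{U_P}$.
\end{prop}

\begin{proof}
Since $K_v\backslash\mc P_J$ is finite, we may fix $P$. Write $z=z_P$. The proof has three steps.

(1) For $\s{\mu,\alpha}>3+2C_0$, put $V^\mu=H^j_c(\Sigma_P^{\mu,1}\cap Y^{=\mu})$. This is a smooth representation of $K_PU_P$. By Lemma \ref{lem-slab} (b), applied to smaller levels, its invariants under any open subgroup are finite. By Lemma \ref{lem-slab} (a), $z$ induces an isomorphism $V^\mu\to V^{\mu+\nu}$.

Choose an open subgroup $K_M\ltimes K_U$ of $K_P$ with $K_M\subset M(F_v)$ and $zK_Uz^{-1}\subset K_U\subset U_P$. The groups $K_M\ltimes z^{-a}K_Uz^a$ increase with $a$, and their union contains $U_P$. Their invariants in $V^\mu$ form a decreasing sequence of direct summands of a finite $\Lambda$-module. Such a sequence is stationary. So for $a$ large, these invariants are fixed by $U_P$. Applying $z^a$, we get
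\begin{equation}\label{eq-stable}
(V^{\mu+a\nu})^{K_P}=(V^{\mu+a\nu})^{K_PU_P}\qquad\text{for $a$ large, depending on $\mu$.}
\end{equation}

(2) We make this uniform in $\mu$. By the case of equality in Lemma \ref{lem-count} (a), the leading terms of all the operators $T_{J'}$ preserve the parabolic $P^J_y$. So $\Lambda[T]$ acts on $\bigoplus_\mu V^\mu$ and commutes with $K_PU_P$. Moreover, $\bigoplus_\mu(V^\mu)^{K_P}$ is a submodule of $\mc N^j$. By Theorem \ref{thm-Rees}, the $\Lambda[T]$-module
$$\mc Q=\bigoplus_\mu(V^\mu)^{K_P}/(V^\mu)^{K_PU_P}$$
is of finite type.

The coweights $\nu_J$ and $\nu$ are positive rational multiples of each other. So (\ref{eq-stable}) shows that $T_J$ is nilpotent on $\mc Q$. Thus $\mc Q$ is of finite type over the ring generated by the $T_{J'}$ with $J'\ne J$. For these orbits, $\s{\nu_{J'},\alpha}=0$. Hence $\mc Q$ vanishes in all degrees $\mu$ with $\s{\mu,\alpha}$ large.

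(3) The group $K_PU_P$ is an increasing union of compact open subgroups $K'\supset K_P$ of invertible pro-order. For a smooth representation, the $K_P$-invariants are fixed by $U_P$ if and only if the averaging idempotents of $K_P$ and of every $K'$ act in the same way. This property passes to subquotients and extensions.

Filter $\Sigma_P^{\mu,b}$ by the function $h$. Then $H^j_c(\Sigma_P^{\mu,b})$ is a successive extension of subquotients of representations $V^{\mu'}$ with $\s{\mu',\alpha}>\s{\mu,\alpha}-2b$. So (2) gives the first assertion. The second holds because $U_P$ is a union of pro-$p$ groups.
\end{proof}

\section{Constant term morphisms and cuspidal cohomology}\label{sec-cusp}

In this section we suppose that the pro-order of $K_v$ is invertible in $\Lambda$. For $\Lambda=E$ this is no condition.

\subsection{Constant term morphisms}

\begin{defi}
For $P\in\mc P_J$, put
$$H^j_P=\varinjlim_\mu\ \varprojlim_{n\to-\infty}H^j_c(Y_P^{>n}\cap O_P^\mu)_{U_P}.$$
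By Lemma \ref{lem-deep} (a), this does not depend on $\alpha\in J$. We define the \emph{constant term morphism} $C^P:H^j_K\to H^j_P$ as follows. We pull back a class from $Y^{\le\mu}$ to infinite level, extend it by zero to $O_P^\mu$, restrict it to the closed subset $Y_P^{>n}\cap O_P^\mu$, and pass to coinvariants. The \emph{cuspidal cohomology} is
$$H^{j,\,\mr{cusp}}_K=\bigcap_J\ \bigcap_{P\in\mc P_J}\ker C^P .$$
\end{defi}

The order of the two limits is the one used in \cite{X1} Section 3.4.

\begin{example}
Let $I=\emptyset$ and let $P=MU$ be defined over $F$. The group $U(F)U(F_v)$ is dense in $U(\A)$. So passing to $U(F_v)$-coinvariants on $P(F)\backslash P(F_v)G(\A^v)/K^v\Xi$ amounts to integrating over $U(F)\backslash U(\A)$, as in the classical constant term.
\end{example}

\begin{thm}\label{thm-cusp}
We have $H^{j,\,\mr{cusp}}_K=H^{j,\,\mr{Hf}}_K$, and this $\Lambda$-module is finite.
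\end{thm}

In particular, the cuspidal cohomology is independent of $v$ and of the choices in Lemma \ref{lem-cover}. In the situation of \cite{X1} it equals the cuspidal cohomology defined there, since both are the rationally Hecke-finite part.

\subsection{Finiteness of the cuspidal cohomology}

\sssec{}\label{DHKM}
Let $\Ze_v$ be the center of the category of smooth $\Lambda$-linear representations of $G(F_v)$. It maps to the center of $\He_v$. We use the following results, which hold over any noetherian $\Z_\ell$-algebra (\cite{DHKM} Theorem 1.2 and Corollary 1.5). In characteristic zero they are due to Bernstein.
\begin{enumerate}
\item[(i)] If $V$ is a finitely generated smooth representation, then $\Ze_v$ acts on $V$ through a $\Lambda$-algebra of finite type. The invariants of $V$ under any compact open subgroup form a $\Ze_v$-module of finite type.
\item[(ii)] Parabolic induction preserves finitely generated representations.
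\end{enumerate}

\begin{lem}\label{lem-CH}
There are $\zeta_1,\dots,\zeta_r\in\He_v$ such that, for all $P\in\mc P_J$, every element $\delta$ of $\Lambda[G(F_v)/K_v]_{U_P}=\Lambda[U_P\backslash G(F_v)/K_v]$ satisfies
$$\delta=\sum_{a=1}^rz_P^{-a}\,\delta\,\zeta_a .$$
\end{lem}

\begin{proof}
By conjugation it is enough to treat one $P=MU$. Integration over $U_P$ identifies our module with $\Pi=C_c^\infty(U_P\backslash G(F_v))^{K_v}$. This respects the action of $\He_v$, and that of $M(F_v)$ up to the modulus character.

Since $P(F_v)\backslash G(F_v)/K_v$ is finite, $\Pi$ is generated under $M(F_v)$ by $\Pi^{K_M}$, for some open pro-$p$ subgroup $K_M$ of $M(F_v)$. The representation $C_c^\infty(K_MU_P\backslash G(F_v))$ is parabolically induced from $C_c(K_M\backslash M(F_v))$. So $\Pi^{K_M}$ is of finite type over $\Ze_v$, by \ref{DHKM}. By the Cayley--Hamilton theorem, $z_P$ satisfies a monic equation over $\Ze_v$ on $\Pi^{K_M}$. Since $z_P$ is central in $M$, the equation holds on $\Pi$. We divide it by its leading term.
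\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cusp}]
By Corollary \ref{cor-Hf}, it is enough to prove the equality.

(1) Take a cuspidal class. Since each $K_v\backslash\mc P_J$ is finite, it has a representative $c\in H^j_c(Y^{\le\mu})$ whose image in $H^j_c(Y_P^{>n}\cap O_P^\mu)_{U_P}$ is zero for all $J$, $P$ and $n$.

The correspondence $T_J$ commutes with $G(F_v)$, so it carries $O_P^\mu$ into $O_P^{\mu+\nu_J}$. By (\ref{eq-degree-u}), it carries the complement of $Y_P^{>n}$ into the complement of $Y_P^{>n+\s{\nu_J,\omega_\alpha}}$. Hence $T_J^ac$ has the same vanishing property as $c$, with $\mu+a\nu_J$ in place of $\mu$.

Fix $b$ and $\alpha\in J$, and let $a$ be large. By Lemma \ref{lem-slab} (a), the restriction of $T_J^ac$ to $\Sigma_P^{\mu+a\nu_J,b}$ is zero in the $U_P$-coinvariants. It is fixed by $K_P$, so it is zero by Proposition \ref{prop-stabilization}. By Lemma \ref{lem-slab} (b), $T_J^ac$ restricts to zero on $\Sigma^{\mu+a\nu_J,b}$. Lemma \ref{lem-AR} (a) shows that the class is Hecke-finite.

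(2) For the converse we use a translation argument, as in \cite{Laf} Proposition 8.23 and \cite{X1} Section 6.3. Fix $P$, and write $\bar c$ for the image of a class $c$ in the $U_P$-coinvariants. Lemma \ref{lem-CH} gives $\bar c=\sum_az_P^{-a}\,\overline{\zeta_ac}$ in $H^j_c(Y_\infty)_{U_P}$, for every $c\in H^j_K$.

Choose generators $c_1,\dots,c_m$ of the finite $\Lambda$-module $H^{j,\,\mr{Hf}}_K$, which is stable under the $\zeta_a$. We obtain relations
$$\bar c_i\in z_P^{-1}\sum_{i'}\Lambda[z_P^{-1}]\,\bar c_{i'} .$$
Choose representatives of the $c_i$ in some truncation. For $\mu$ large, these finitely many relations already hold in $H^j_c(O_P^\mu)_{U_P}$. By iteration, $\bar c_i$ comes from the open subset $z_P^{-a}O_P^\mu$ for every $a$.

By Lemmas \ref{lem-gap} (a) and \ref{lem-closed}, this subset does not meet $Y_P^{>n}$ once $\s{\mu-a\nu,\omega_\alpha}\le n$. Since $\s{\nu,\omega_\alpha}>0$, we conclude that $C^P(c_i)=0$.
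\end{proof}

\subsection{Integral Hecke-finite cohomology}

We now suppose that
\begin{equation}\label{eq-generic}
x_i\ne\Frob^n(x_{i'})\qquad\text{for all }i,i'\in I\text{ and }n>0 .
\end{equation}
This holds for the generic fiber, and it implies $S=\emptyset$. The following lemma is a variant of \cite{Var} Proposition 5.7.

\begin{lem}\label{lem-loc-const}
If $\s{\mu,\alpha}>3b+2C_0$, the function $\s{\mu(y),\omega_\alpha}$ is locally constant on $\Sigma^{\mu,b}$.
\end{lem}

\begin{proof}
The function is constructible, so it is enough to show that it is invariant under specialization. Consider a shtuka over a complete discrete valuation ring with algebraically closed residue field, whose generic point $y$ and special point $y_0$ lie in the slab. It admits level structures at all places. After a finite extension of the ring, $P_y^\alpha$ is defined over the fraction field.

The line of $P^\alpha_y$ extends to a saturated invertible subsheaf $\mc L\subset\mc E^\sharp(V_\alpha)$ on the relative curve, which is a regular surface. It is a subbundle outside a finite subset $Z$ of the special fiber. On the special fiber, the saturation of $\mc L$ defines a parabolic $Q$ with $d^{y_0}_\alpha(Q)\ge\s{\mu(y),\omega_\alpha}$, and equality holds if $Z=\emptyset$. By Lemma \ref{lem-gap} (a) and (\ref{eq-slab}), $Q=P^\alpha_{y_0}$. So we must show that $Z$ is empty.

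Let $w'$ lie above a closed point $w$ of $X$. Since $P^J_y$ is rational, the completion of $\mc L$ along $w'$ is contained in the line subbundle defined by $(P^J_y)_w$ and the level structure. This inclusion of line bundles is an isomorphism outside codimension $2$, hence everywhere. So $w'\notin Z$. Thus all points of $Z$ have infinite orbits under $\Frob^f$.

The $f$-th iterate of $\phi$ identifies $\mc L$ with its pullback by $\Frob^f$, away from the points above $\Frob^n(x_i)$ with $0\le n<f$. So $Z$ and $\Frob^f(Z)$ agree outside these points. If $Z$ meets an infinite orbit, then $Z$ and $\Frob^f(Z)$ differ at two distinct points of that orbit. This gives $\Frob^{fm+n}(x_i)=\Frob^{n'}(x_{i'})$ with $m\ge1$ and $0\le n,n'<f$, contrary to (\ref{eq-generic}).
\end{proof}

\begin{prop}\label{prop-integral}
Assume (\ref{eq-generic}). Let $\mc F_0$ be an equivariant complex of $\mc O_E$-modules, and $\mc F=\mc F_0\otimes E$. Then
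$$H^{j,\,\mr{cusp}}_K(\mc F)=H^{j,\,\mr{Hf}}_K(\mc F_0)\otimes E .$$
In particular, every cuspidal class generates a finite $\mc O_E$-module under the Hecke algebra with $\mc O_E$-coefficients.
\end{prop}

\begin{proof}
The inclusion $\supset$ follows from Theorem \ref{thm-cusp}. For the converse, consider the $R$-module $\bigoplus_\mu H^j_c(\Sigma^{\mu,1/e},\mc F_0)$. It is an extension of the kernel of $t_\alpha$ on $\mc M^{j+1}$ by its cokernel on $\mc M^j$. So it is of finite type, and its $\mc O_E$-torsion is killed by some $\ell^m$. We choose one $m$ for all $\alpha$.

By Lemma \ref{lem-loc-const}, a slab $\Sigma^{\mu,b}$ with $\s{\mu,\alpha}>3b+2C_0$ is a disjoint union of open and closed slabs of width $1/e$. So $\ell^m$ kills the torsion of $H^j_c(\Sigma^{\mu,b},\mc F_0)$, whatever $b$ is.

A nonzero multiple of a cuspidal class is represented by some $c\in H^j_c(Y^{\le\mu},\mc F_0)$. Increase $\mu$ as in step (1) of the proof of Theorem \ref{thm-cusp}. That step shows that, for $b$ fixed and $a$ large, the restriction of $T_J^ac$ to $\Sigma^{\mu+a\nu_J,b}$ is torsion. So $\ell^mc$ satisfies the hypothesis of Lemma \ref{lem-AR} (a) over $\mc O_E$.
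\end{proof}

Theorem \ref{thm-A} follows by applying Theorem \ref{thm-cusp} and Proposition \ref{prop-integral} to the Satake sheaves.

\section{Finiteness at every place}\label{sec-every}

We return to arbitrary paws, and make no assumption on $K_v$.

\begin{thm}\label{thm-every-place}
For every $v\notin S$, the $\Ze_v$-module $H^j_K$ is noetherian.
\end{thm}

\subsection{Levels of invertible pro-order}

\begin{lem}\label{lem-descent}
Suppose that the pro-order of $K_v$ is invertible in $\Lambda$. Let $\alpha\in\Delta$. If $\s{\mu,\alpha}$ is large enough, the image of $H^j_c(Y^{\le\mu})$ in $H^j_K$ lies in the $\He_v$-module generated by the images of the groups $H^j_c(Y^{\le\mu'})$ with $h(\mu')<h(\mu)$.
\end{lem}

\begin{proof}
Let $J$ be the orbit of $\alpha$. If $\mc P_J$ is empty, the deep slabs are empty and there is nothing to prove. Otherwise, write the elements of Lemma \ref{lem-CH} as $\zeta_a=\sum_{g\in\mc C}\zeta_{a,g}\mathbf 1_{gK_v}$, where $\mc C$ is a finite set containing $1$. Choose $\kappa$ for $\mc C$ as in Lemma \ref{lem-translation} (a), an integer $b>h(\kappa)$, and $b_0$ as in Lemma \ref{lem-AR} (b).

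We suppose $\s{\mu,\alpha}$ so large that Lemma \ref{lem-slab} and Proposition \ref{prop-stabilization} apply to the slabs of widths $b$ and $b+b_0$, at $\mu+\kappa$ and at $\mu-a\nu$ for $0\le a\le r$. Let $c\in H^j_c(Y^{\le\mu})$.

(1) We first approximate the translates $z_P^{-a}c$ by classes of level $K$. Let $1\le a\le r$. The restriction of $c$ to $\Sigma_P^{\mu,b+b_0}$ is fixed by $K_PU_P$, and $z_P$ normalizes this group. So its translate by $z_P^{-a}$ is a $K_P$-invariant class on $\Sigma_P^{\mu-a\nu,b+b_0}$. It does not depend on the choice of $z_P$ modulo $U_P$, so these translates form a $K_v$-equivariant family as $P$ varies.

By Lemma \ref{lem-slab} (b), they define a class of level $K$ on $\Sigma^{\mu-a\nu,b+b_0}$. By Lemma \ref{lem-AR} (b), there is therefore a class $c_a\in H^j_c(Y^{\le\mu-a\nu})$ of level $K$ which agrees with $z_P^{-a}c$ on $\Sigma_P^{\mu-a\nu,b}$, for every $P$.

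By Lemma \ref{lem-slab} (a), the open sets $Y^{\le\mu-a\nu}$ and $z_P^{-a}Y^{\le\mu}$ have the same intersection with $\Sigma_P^{\mu,b}$. This intersection is closed in $\Sigma_P^{\mu-a\nu,b}$. Hence, for every $P$,
\begin{equation}\label{eq-approx}
c_a-z_P^{-a}c\in H^j_c(O_P^\mu)\quad\text{restricts to zero on }\Sigma_P^{\mu,b}.
\end{equation}

(2) Put $c'=c-\sum_a\zeta_ac_a\in H^j_c(Y^{\le\mu+\kappa})$. We show that $c'$ restricts to zero on $\Sigma^{\mu+\kappa,b}$.

Fix $P$. For $g\in\mc C$, put $P'=g^{-1}Pg$ and take $z_{P'}=g^{-1}z_Pg$. By the choice of $\kappa$, the element $g$ carries $O^\mu_{P'}$ into $O_P^{\mu+\kappa}$. It also carries the complement of $Y_{P'}^{>n}$ into the complement of $Y_P^{>n+\s{\kappa,\omega_\alpha}}$. So by Lemma \ref{lem-slab} (a), and (\ref{eq-approx}) for $P'$, the classes $gc_a$ and $z_P^{-a}gc$ have the same restriction to $\Sigma_P^{\mu+\kappa,b}$. Thus $c'$ has the same restriction as
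$$c-\sum_{a,g}\zeta_{a,g}\,z_P^{-a}gc\ \in H^j_c(O_P^{\mu+\kappa}).$$

In the $U_P$-coinvariants, the image of $z_P^{-a}gc$ depends only on the double coset $U_Pz_P^{-a}gK_v$. So the displayed class is zero in the coinvariants, by Lemma \ref{lem-CH} for the trivial double coset. By Proposition \ref{prop-stabilization}, $c'$ restricts to zero on $\Sigma_P^{\mu+\kappa,b}$. The claim follows from Lemma \ref{lem-slab} (b).

(3) By (2), $c'$ comes from $Y^{\le\mu+\kappa-b\check\alpha}$. We have $h(\mu+\kappa-b\check\alpha)<h(\mu)$ and $h(\mu-a\nu)<h(\mu)$. The identity $c=c'+\sum\zeta_ac_a$ proves the lemma.
\end{proof}

\subsection{Arbitrary levels}

\begin{proof}[Proof of Theorem \ref{thm-every-place}]
Suppose first that the pro-order of $K_v$ is invertible. If $Y^{\le\mu}\neq\emptyset$, then $\mu\ge0$. Only finitely many such $\mu\in L$ have all the $\s{\mu,\alpha}$ below a given bound. By Lemma \ref{lem-descent} and induction on $h(\mu)$, the $\He_v$-module $H^j_K$ is of finite type. We conclude by \ref{DHKM} (i), applied to $\Lambda[G(F_v)/K_v]$.

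In general, choose an open normal pro-$p$ subgroup $K'_v\subset K_v$, and put $K'=K^vK'_v$. Let $\theta$ be a representation of $K_v/K'_v$ on a free $\Lambda$-module of finite rank. It defines a local system $\mathbb L_\theta$ on $Y$, and we put
$$H^j(\theta)=H^j_c(Y,\mc F\otimes\mathbb L_\theta^\vee).$$
An endomorphism of the compact induction of $\theta$ to $G(F_v)$ is a finite sum of intertwining operators, indexed by double cosets $K_vgK_v$. It acts on $H^j(\theta)$ through the correspondences of \ref{def-Hecke}. For an element of $\Ze_v$, these intertwining operators are natural in $\theta$. So the long exact sequences in $\theta$ are $\Ze_v$-linear.

There is an exact sequence $0\to\theta\to\Lambda[K_v/K'_v]^m\to\theta_1\to0$ with $\theta_1$ free over $\Lambda$. It gives an exact sequence of $\Ze_v$-modules
$$(H^j_{K'})^m\to H^j(\theta)\to H^{j+1}(\theta_1),$$
whose first term is noetherian. By Proposition \ref{prop-surjective}, the dimensions of the strata of $Y$ are bounded. So $H^j(\theta)=0$ for $j$ large, uniformly in $\theta$. By descending induction on $j$, all the $H^j(\theta)$ are noetherian. The theorem is the case where $\theta$ is trivial.
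\end{proof}

\begin{cor}\label{cor-one-place}
Let $v\notin S$ and $c\in H^j_K$. The following are equivalent: $\Ze_vc$ is finite; $\He_vc$ is finite; $c$ belongs to the finite $\Lambda$-module $H^{j,\,\mr{Hf}}_K$.
\end{cor}

\begin{proof}
The third condition implies the second, which implies the first. The classes satisfying the first condition form a $\Ze_v$-submodule of $H^j_K$. It is finitely generated by Theorem \ref{thm-every-place}, hence finite over $\Lambda$. It is stable under $\He$, so it is contained in $H^{j,\,\mr{Hf}}_K$.
\end{proof}

\end{document}
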